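\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Cone}{Cone}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PR}{\mathrm{PSL}_2(\RR)}
\newcommand{\PC}{\mathrm{PSL}_2(\CC)}
\newcommand{\ES}{\mathbf{E}}
\newcommand{\HS}{\mathbf{H}}
\newcommand{\PS}{\mathbf{P}}
\newcommand{\CS}{\mathbf{C}}
\newcommand{\AC}{\mathcal{A}}

\begin{document}

\title{Geometric Limits of One-generator Closed Subgroups of $\PR$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baik and Clavier describing the closure of the set of cyclic closed subgroups of $\PR$ in the Chabauty topology. The traceless parts of the non-trivial elements of such a subgroup lie on one line. We record this line and the infimum of their norms. These two invariants embed the whole closure in the cone on the projective plane, where the theorem can be read off.
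\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Cha}, Chabauty introduced a topology which makes the set of closed subgroups of a locally compact group into a compact space. For Fuchsian and Kleinian groups, limits in this topology are known as geometric limits. Baik and Clavier \cite{BC1} determined the space $\CS$ of all geometric limits of cyclic closed subgroups of $\PR$. It consists of an elliptic part $\ES$, in which infinitely many spheres accumulate, and a hyperbolic part $\HS$, which is the cone on a M\"obius band. The two parts meet along a parabolic part $\PS$.

Their proof goes from parameters to groups. Each type of generator receives its own matrix representation. A general Reduction Lemma, whose hypotheses are checked separately for elliptic and hyperbolic sequences, turns geometric limits into Hausdorff limits of subsets of $\CC$. These limits are then found case by case. The same method is applied to $\PC$ in \cite{BC2}. Biringer, Lazarovich and Leitner \cite[Section 2]{BLL}, following \cite{BC1}, extend the description to all elementary subgroups of $\PR$.

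We go from groups to parameters instead. We attach to a group a \emph{direction} and a \emph{height}, whose definitions do not depend on its type. Their continuity takes a few lines and involves no cases. They determine the group, so by compactness they determine the topology as well. Thus no Reduction Lemma is needed, and we never compute the limit of a degenerating sequence of groups. What remains is to take the closure of the level sets of one explicit function.

The ingredients have precedents. Bridson, de la Harpe and Kleptsyn describe the cyclic and one-parameter subgroups of the affine group, and those of $\CC$, as cones on a projective line, using a line and a least norm in the latter case \cite[Sections 2 and 4.I]{BHK}. They also note that the minimum distance to the identity is continuous when the ambient group has no small subgroups \cite[proof of Proposition 3.4(iii)]{BHK}; see also the norms in \cite[Section 2.2]{Klo}. Our Lemma \ref{height} is a version of this known fact, and we prove it directly. Encoding a pair of fixed points by a quadratic polynomial is classical. It appears in \cite[Section 2.3]{BC2}, where it is credited to Hubbard. Our contribution is to take both invariants from the traceless part of a matrix, and to show that this is enough for the whole theorem.

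The paper is organized as follows.

Section 2. We recall the two standard facts about the Chabauty topology that we use, and we fix notation.

Section 3. We define direction and height, and list the subgroups with a given direction.

Section 4. We show that direction and height give an embedding in a cone.

Sections 5 and 6. We read off $\ES$, $\HS$, $\PS$ and their gluing, which proves Theorem \ref{main}. We then recover the exact parametrizations of \cite{BC1}.

\section{Preliminaries}

\subsection{The Chabauty topology}

Let $G=\PR$, and let $\Sub(G)$ be the set of its closed subgroups. The Chabauty topology is obtained by adding the point at infinity to each subgroup and using the Hausdorff distance in the one-point compactification of $G$. We use two standard facts \cite[Section E.1]{BP}. First, $\Sub(G)$ is compact and metrizable. Second, $\Gamma_n\to\Gamma$ if and only if the following hold:
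\begin{itemize}
\item[(C1)] every $g\in\Gamma$ is the limit of a sequence $g_n\in\Gamma_n$;
\item[(C2)] if elements $g_n\in\Gamma_n$ converge to $g\in G$ along a subsequence, then $g\in\Gamma$.
\end{itemize}

\subsection{The spaces under study}

Let $\CS$ be the closure in $\Sub(G)$ of the set of cyclic closed subgroups. Let $\ES$, $\HS$ and $\PS$ be the closures of the sets of those generated by a non-trivial elliptic, hyperbolic and parabolic element respectively.

The cone on a compact metrizable space $Y$ is the compact metrizable space
\[
\Cone(Y)=\big(Y\times[0,\infty]\big)\big/\big(Y\times\{\infty\}\big).
\]
We denote its vertex by $*$. A sequence tends to $*$ exactly when its second coordinate tends to $\infty$.

\section{Matrix representations}

\subsection{Size and direction}

We regard $G$ as the group $\Aut(\DD)=\mathrm{SU}(1,1)/\{\pm I\}$ of automorphisms of the unit disk. Identify $(x,z)\in\RR\times\CC$ with the traceless matrix
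\[
X=\begin{pmatrix}-ix& iz\\ -i\bar z& ix\end{pmatrix},
\]
and put $\|X\|=\max(|x|,|z|)$. Then $\det X=x^2-|z|^2$ and $X^2=-(\det X)I$. The elements of $G$ are exactly the classes
\begin{equation}\label{element}
g=\pm(cI+X),\qquad c\in\RR,\quad c^2+\det X=1 .
\end{equation}

\begin{defn}
The \emph{size} of $g$ is $|g|=\|X\|$. If $g\neq1$, that is, if $X\neq 0$, the \emph{direction} of $g$ is the point $\delta(g)=\pm X/\|X\|$ of the projective plane $\Sigma=\{X:\|X\|=1\}/\pm$.
\end{defn}

Size is continuous on $G$, and direction is continuous on $G\setminus\{1\}$. By \eqref{element} we have $|c^2-1|\le|g|^2$, so the sets $\{|g|\le r\}$ are compact. The traceless part of $(cI+X)^2$ is $2cX$, so $|g^2|=2|c|\,|g|$. When $|g|\le\frac12$ we have $3\le4c^2\le5$, and therefore
\begin{equation}\label{square}
\tfrac32|g|\le|g^2|\le3|g|\qquad\text{whenever } |g|\le\tfrac12 .
\end{equation}

The unit sphere of our norm is a cylinder with two lids. Modulo sign, the lids become a disk and the side becomes a M\"obius band. So $\Sigma$ is the disjoint union of an open disk $D$, an open M\"obius band $M$, and their common boundary circle $S$:
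\[
D=\{\pm(1,z):|z|<1\},\quad
M=\{\pm(x,z):|x|<1=|z|\},\quad
S=\{\pm(1,z):|z|=1\}.
\]
The determinant is positive on $D$, negative on $M$ and zero on $S$. Since $g$ has trace $\pm2c$, equation \eqref{element} shows that $g\ne1$ is elliptic, hyperbolic or parabolic according as $\delta(g)$ lies in $D$, $M$ or $S$. We set
\[
\sigma(u)=\sqrt{|\det u|}\qquad(u\in\Sigma).
\]
This function is continuous and vanishes exactly on $S$.

\subsection{Subgroups with a given direction}

Fix $u\in\Sigma$, choose a sign so that $u$ is a matrix, and write $\sigma=\sigma(u)$. The identity and the elements of direction $u$ form the closed set
\[
A_u=\{\pm(cI+bu)\;:\;b,c\in\RR,\ c^2+b^2\det u=1\}.
\]
From $u^2=-(\det u)I$ we get
\begin{equation}\label{exp}
\exp(tu)=
\begin{cases}
\cos(\sigma t)\,I+\sigma^{-1}\sin(\sigma t)\,u&\text{if }u\in D,\\
\cosh(\sigma t)\,I+\sigma^{-1}\sinh(\sigma t)\,u&\text{if }u\in M,\\
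I+tu&\text{if }u\in S.
\end{cases}
\end{equation}
Up to a common sign, the coefficients run through all solutions $(c,b)$ of $c^2+b^2\det u=1$. Hence $A_u$ is a group, and $t\mapsto\pm\exp(tu)$ is a continuous homomorphism from $\RR$ onto $A_u$. In particular, every cyclic subgroup of $G$ lies in some $A_u$.

\begin{defn}
The \emph{height} of a subgroup $\Gamma$ is $h(\Gamma)=\inf\{|g|:g\in\Gamma,\ g\neq1\}\in[0,\infty]$. It is infinite only for the trivial group.
\end{defn}

\begin{lem}\label{list}
The non-trivial closed subgroups of $A_u$ are $A_u$ itself, which has height $0$, and the cyclic groups in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
direction & cyclic subgroups & height\\
\hline
$u\in D$ & one for each order $n\ge2$ & $\sin(\pi/n)/\sigma(u)$\\
$u\in M$ & one for each translation length $L>0$ & $\sinh(L/2)/\sigma(u)$\\
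$u\in S$ & $\langle\pm(I+\rho u)\rangle$ for each $\rho>0$ & $\rho$\\
\hline
\end{tabular}
\end{center}
In particular, distinct closed subgroups of $A_u$ have distinct heights.
\end{lem}

\begin{proof}
The size of $\pm\exp(tu)$ is the absolute value of the coefficient of $u$ in \eqref{exp}. Letting $t\to0$ gives $h(A_u)=0$. Any other non-trivial closed subgroup pulls back to a non-trivial proper closed subgroup of $\RR$, that is, to $\tau\ZZ$ for some $\tau>0$.

If $u\in D$, then $\tau\ZZ$ strictly contains the kernel $(\pi/\sigma)\ZZ$, so $\sigma\tau=\pi/n$ with $n\ge2$. The group has order $n$, and its non-trivial elements have sizes $\sin(k\pi/n)/\sigma$, $0<k<n$. If $u\in M$, then $\tau$ is arbitrary and the sizes are $\sinh(k\sigma\tau)/\sigma$, $k\ge1$. The generator has trace $\pm2\cosh(\sigma\tau)$, so its translation length is $L=2\sigma\tau$. If $u\in S$, then $\rho=\tau$ is arbitrary and the sizes are $k\rho$, $k\geq 1$.

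In each case the least size occurs at $k=1$. It is positive, so all the groups in the table are discrete, hence closed.
\end{proof}

\section{The key proposition}

Let $\AC\subset\Sub(G)$ be the set of closed subgroups contained in some $A_u$. For a non-trivial $\Gamma\in\AC$ this $u$ is unique, and we denote it by $\delta(\Gamma)$.

\begin{prop}\label{key}
The set $\AC$ is compact, and the map
\[
\Psi:\AC\to\Cone(\Sigma),\qquad
\Psi(\Gamma)=\big(\delta(\Gamma),h(\Gamma)\big),\quad\Psi(\{1\})=*,
\]
is a homeomorphism onto a closed subset of $\Cone(\Sigma)$.
\end{prop}

We treat the two coordinates in turn.

\begin{lem}\label{direction}
The set $\AC$ is closed in $\Sub(G)$, and $\delta$ is continuous at every non-trivial $\Gamma\in\AC$.
\end{lem}

\begin{proof}
Let $\Gamma_n\in\AC$ converge to a non-trivial $\Gamma\in\Sub(G)$, and let $g\in\Gamma\setminus\{1\}$. By (C1), $g$ is a limit of elements $g_n\in\Gamma_n$, which are non-trivial for large $n$. So $\delta(\Gamma_n)=\delta(g_n)\to\delta(g)$. Thus all non-trivial elements of $\Gamma$ have the same direction, namely $\lim\delta(\Gamma_n)$.
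\end{proof}

\begin{lem}\label{height}
The height $h:\Sub(G)\to[0,\infty]$ is continuous.
\end{lem}

\begin{proof}
Let $\Gamma_n\to\Gamma$. By (C1), $\limsup h(\Gamma_n)\le|g|$ for every $g\in\Gamma\setminus\{1\}$. Hence $\limsup h(\Gamma_n)\le h(\Gamma)$.

Now let $r$ be a real number greater than $\liminf h(\Gamma_n)$, and put $\epsilon=\min(1/2,r/3)$. Infinitely many $\Gamma_n$ contain an element whose size lies in $(0,r)$. If this size is less than $\epsilon$, square the element repeatedly. By \eqref{square} the size eventually becomes at least $\epsilon$, and the first time it does, it is at most $3\epsilon\le r$. So infinitely many $\Gamma_n$ meet the compact set $\{\epsilon\le|g|\le r\}$. By (C2), $\Gamma$ meets it too, and $h(\Gamma)\le r$. Hence $h(\Gamma)\le\liminf h(\Gamma_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The map $\Psi$ is injective by Lemma \ref{list}. It is continuous by Lemmas \ref{direction} and \ref{height}; at the trivial group only the height matters. Its domain is compact by Lemma \ref{direction}, and its target is Hausdorff.
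\end{proof}

From now on we identify $\AC$ with its image. Since $\AC$ is closed both in $\Sub(G)$ and in $\Cone(\Sigma)$, \emph{the Chabauty closure of any family of cyclic closed subgroups is its closure in the cone}.

\section{Pictures of $\ES$, $\HS$ and $\PS$}\label{pictures}

The first two rows of the table describe level sets of the same function $(u,h)\mapsto h\,\sigma(u)$, so we treat them together. For $U=D$ or $U=M$, and for $s\ge0$, define the \emph{leaf}
\[
U[s]=\{(u,s/\sigma(u)):u\in U\}\subset\Cone(\Sigma).
\]
It is the graph of a continuous function on $U$, so it is homeomorphic to $U$.

\begin{lem}\label{leaves}
Let $U=D$ or $U=M$.
\begin{itemize}
\item[(a)] For $s>0$, the closure $\overline{U[s]}$ equals $U[s]\cup\{*\}$ and is homeomorphic to $\overline U/S$.
\item[(b)] If $s_n>0$ and $s_n\to0$, then $\overline{U[s_n]}$ converges to $U[0]\cup\Cone(S)$ for the Hausdorff distance.
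\end{itemize}
\end{lem}

\begin{proof}
(a) With $s/0=\infty$, the map $u\mapsto(u,s/\sigma(u))$ is continuous on the compact set $\overline U=U\cup S$. It is injective on $U$, and the preimage of $*$ is $S$.

(b) If $(u,h)\neq*$ is a subsequential limit of points of $\overline{U[s_n]}$, then $u\in\overline U$ and $h\,\sigma(u)=0$. So $(u,h)$ lies in $U[0]\cup\Cone(S)$.

Conversely, a point $(u,0)\in U[0]$ is the limit of $(u,s_n/\sigma(u))$. Next let $u=\pm(1,z)\in S$ and $0<h<\infty$. For large $n$ put $\lambda_n=\sqrt{1-s_n^2/h^2}$, and take $u_n=\pm(1,\lambda_nz)$ if $U=D$, or $u_n=\pm(\lambda_n,z)$ if $U=M$. Then $\sigma(u_n)=s_n/h$, so $(u_n,h)$ lies in $U[s_n]$ and tends to $(u,h)$. Points of these two kinds are dense in $U[0]\cup\Cone(S)$. As $\Cone(\Sigma)$ is compact, this proves (b).
\end{proof}

\subsection{The elliptic case}

By Lemma \ref{list}, the cyclic groups of order $n\ge2$ form the open disk $D_n=D[\sin(\pi/n)]$, and the circle groups $A_u$, $u\in D$, form the open disk $D_\infty=D[0]$. By Lemma \ref{leaves}(a), the closures $\overline{D_n}\cong\overline D/S$ are $2$-spheres, any two of which meet only at $*$. A sequence in $\bigcup_{2\le n<\infty}D_n$ has a subsequence along which $n$ is constant or tends to infinity. So Lemma \ref{leaves}(b) gives
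\begin{equation}\label{E}
\ES=\bigcup_{2\le n<\infty}\overline{D_n}\ \cup\ D_\infty\ \cup\ \Cone(S).
\end{equation}

\subsection{The hyperbolic case}

By Lemma \ref{list}, the hyperbolic cyclic groups fill $M\times(0,\infty)$. Therefore
\begin{equation}\label{H}
\HS=\Cone(\overline M).
\end{equation}
Those with translation length $L>0$ form the open M\"obius band $M_L=M[\sinh(L/2)]$, and the groups $A_u$, $u\in M$, form the open M\"obius band $M_0=M[0]$. The bands $M_L$, $L>0$, foliate $M\times(0,\infty)$, because the homeomorphism $(u,h)\mapsto(u,h\,\sigma(u))$ carries them to the horizontal slices.

\subsection{The parabolic case}

By Lemma \ref{list}, the parabolic cyclic groups fill $S\times(0,\infty)$. Therefore
\begin{equation}\label{P}
\PS=\Cone(S).
\end{equation}
The base $S\times\{0\}$ of this cone is the boundary circle of both $D_\infty$ and $M_0$.

\section{Gluing $\ES$ and $\HS$}

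\begin{thm}[Main Theorem; Baik and Clavier \cite{BC1}]\label{main}
The space $\CS$ of geometric limits of one-generator closed subgroups of $\PR$ has the following description.
\begin{itemize}
\item[(1)] $\ES$ consists of the $2$-spheres $\overline{D_n}$, $n\ge2$, wedged at the trivial group, together with their limit as $n\to\infty$. Each sphere is the disk $D_n$ with its boundary collapsed. The limit is the union of the disk $D_\infty$ and the cone $\PS$ on $\partial D_\infty$.
\item[(2)] $\HS$ is the cone on the closed M\"obius band $\overline M$. Its inside $M\times(0,\infty)$ is foliated by the bent open M\"obius bands $M_L$, $L>0$. As $L\to0$, they converge to the union of the open M\"obius band $M_0$ and the cone $\PS$ on $\partial M_0$.
\item[(3)] $\CS$ is obtained by gluing $\ES$ and $\HS$ along $\PS$.
\end{itemize}
All these spaces carry the topology induced by $\Cone(\Sigma)$ through \eqref{E}, \eqref{H} and \eqref{P}.
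\end{thm}

\begin{proof}
Parts (1) and (2) were established in Section \ref{pictures}, the limits being given by Lemma \ref{leaves}(b) and \eqref{P}. Every non-trivial element of $G$ has one of the three types, and $*\in\PS\subset\ES\cap\HS$. Hence $\CS=\ES\cup\HS$. Moreover
\[
\ES\cap\HS\subset\Cone(\overline D)\cap\Cone(\overline M)=\Cone(S)=\PS .
\]
So $\CS$ is the union of the two closed sets $\ES$ and $\HS$, whose intersection is $\PS$. This is (3).
\end{proof}

The statement in \cite{BC1} comes with explicit parametrizations, which we now recover. There, a non-trivial group is placed above its fixed points. These are a point $p\in\overline\DD$ in the case of $\ES$, and an unordered pair $\{e^{i\theta_1},e^{i\theta_2}\}$ of possibly equal points in the case of $\HS$. The \emph{altitude} of a cyclic group is
\[
\frac{|1-e^{2\pi i/n}|}{1-|p|^2},\qquad
\frac{e^L-1}{|1-e^{i(\theta_2-\theta_1)}|},\qquad\text{or}\qquad\rho
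\]
in the elliptic, hyperbolic and parabolic cases. The parameter $\rho$ is the same as ours, since the parabolic generator $P_{\theta,\rho}$ of \cite{BC1} is the matrix $I+\rho u$ with $u=(1,e^{i\theta})$. One-parameter groups have altitude $0$, and the trivial group is the point at infinity.

\begin{prop}
Fixed points and altitude embed $\ES$ in $\Cone(\overline\DD)$, and map $\HS$ homeomorphically onto the cone on the space of unordered pairs in $\partial\DD$. In these coordinates, the gluing identifies $(e^{i\theta},\rho)$ with $(\{e^{i\theta},e^{i\theta}\},\rho)$.
\end{prop}

\begin{proof}
By \eqref{element}, an element of direction $\pm(x,z)$ fixes $w\in\overline\DD$ if and only if $\bar zw^2-2xw+z=0$. So fixed points correspond to directions under the homeomorphisms
\[
p\mapsto\pm\Big(1,\frac{2p}{1+|p|^2}\Big),\qquad
\{e^{i\theta_1},e^{i\theta_2}\}\mapsto\pm\Big(\cos\frac{\theta_2-\theta_1}{2},\ e^{i(\theta_1+\theta_2)/2}\Big)
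\]
onto $\overline D$ and $\overline M$. Both $e^{i\theta}$ and $\{e^{i\theta},e^{i\theta}\}$ go to $\pm(1,e^{i\theta})$. These formulas give
\[
\sigma=\frac{1-|p|^2}{1+|p|^2}\ \text{ on }\overline D,\qquad
\sigma=\tfrac12\big|1-e^{i(\theta_2-\theta_1)}\big|\ \text{ on }\overline M .
\]
Now $|1-e^{2\pi i/n}|=2\sin(\pi/n)$ and $e^L-1=2e^{L/2}\sinh(L/2)$. By Lemma \ref{list}, a group of height $h$ therefore has altitude
\[
(1+\sigma)\,h\ \text{ over }\overline D,\qquad
\big(\sigma h+\sqrt{1+\sigma^2h^2}\big)\,h\ \text{ over }\overline M .
\]
Both expressions equal $h$ over $S$. Together they define a continuous function of $(u,h)$ which vanishes at $h=0$, increases strictly with $h$, and is at least $h$. Replacing height by altitude is thus a continuous bijection from the compact Hausdorff space $\Cone(\Sigma)$ to itself, hence a homeomorphism.
\end{proof}

\end{document}
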